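\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\eps}{\epsilon}

\title{Deterministic Fully Dynamic Vertex Cover\\ by Greedy Scans with a Doubling Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Henzinger and Italiano that a $(2+\eps)$-approximate minimum vertex cover of a fully dynamic graph on $n$ nodes can be maintained deterministically in $O(\log n/\eps^2)$ amortized time per update. Our algorithm repeats one greedy scan on a schedule that is fixed in advance. It has no node levels and no adjacency lists, and its analysis uses two telescoping sums in place of a potential function. The proof gives the better bound $O(\log n/\eps)$.
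\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E)$ on $n$ nodes. A set of nodes that meets every edge is a \emph{vertex cover}. A \emph{fractional matching} gives each edge a value $x(e)\ge 0$ so that the values around any node add up to at most one. Its size is $|x|=\sum_e x(e)$. Summing these constraints over a vertex cover shows that the cover has at least $|x|$ nodes. For a static graph, one greedy pass finds a cover within a factor $2$ of the optimum~\cite{BE81}, and the unique games conjecture rules out any smaller constant in polynomial time~\cite{KR08}.

We study the fully dynamic problem, in which edges are inserted and deleted and a small cover must be available after each change. The question is how simply this can be done without randomization.

\subsection{Previous work.}

Onak and Rubinfeld~\cite{OR10} obtained a constant approximation in polylogarithmic update time with a randomized algorithm, and asked for a deterministic one. Bhattacharya, Henzinger and Italiano answered this with their main theorem~\cite[Theorem~2.1]{BHI15}, which gives ratio $2+\eps$ in $O(\log n/\eps^2)$ amortized time. They move nodes up and down a hierarchy of levels and bound the resulting cascades with a potential function. Using a more intricate potential, Bhattacharya and Kulkarni~\cite{BK19} reached $O(1/\eps^2)$.

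A second route came from dynamic set cover. Following a randomized algorithm of Abboud et al.~\cite{AAGPS19}, Bhattacharya, Henzinger and Nanongkai~\cite{BHN19} let deletions accumulate and rebuild part of the hierarchy when there are too many. For vertex cover this again gives $O(\log n/\eps^2)$. The two approaches were combined in~\cite{BHNW21,BSZ25}, and Solomon, Uzrad and Zhang~\cite{SUZ24} obtained $O(\log n/\eps^2)$ in the worst case.

\subsection{Our results.}

We reprove the main theorem of~\cite{BHI15} from scratch, with update time $O(\log n/\eps)$ (Theorem~\ref{th:main}). As in~\cite{BHI15}, the cover comes with a fractional matching that certifies its quality. The contribution is the simplicity of the proof: for constant $\eps$, the algorithm of~\cite{BK19} remains faster (see Table~\ref{table}). The results of~\cite{BHI15} on maintaining integral matchings rest on a separate construction and are not treated here.

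\begin{table}[htbp]
\centering
\begin{tabular}{||c|c|c||}
\hline
\textbf{Update Time} & \textbf{Method} & \textbf{Reference}\\
\hline\hline
$O(\log n/\eps^2)$ amortized & local moves, potential function & \cite{BHI15}\\ \hline
$O(1/\eps^2)$ amortized & local moves, potential function & \cite{BK19}\\ \hline
$O(\log n/\eps^2)$ amortized & rebuilds triggered by deletions & \cite{BHN19}\\ \hline
$O(\log n/\eps^2)$ worst-case & rebuilds in the background & \cite{SUZ24}\\ \hline\hline
$O(\log n/\eps)$ amortized & greedy scans on a fixed schedule & This paper\\ \hline
\end{tabular}
\caption{Deterministic algorithms for $(2+\eps)$-approximate dynamic vertex cover.}
\label{table}
\end{table}

\subsection{Our techniques.}

The static greedy algorithm~\cite{BE81} gives each edge as much weight as its endpoints can still accept, and outputs the nodes that become full. This solution is fragile, because a few edges may hold all the weight. So we \emph{cap} the weight that an edge can take in one scan. An edge that leaves neither endpoint full \emph{survives} and is handed to the next scan. The scans are numbered $L,L-1,\ldots,0$, where $L=O(\log n)$, and scan $i$ is redone every $2^i$ updates. Scan $0$ is the plain greedy algorithm. For the other scans, the cap follows one rule:
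\begin{itemize}
\item \emph{Scan $i$ inherits the cap of scan $i+1$, and doubles it after every $\Theta(2^i/\eps)$ survivors.}
\end{itemize}
This rule yields both guarantees. The cap grows only after many edges have received its full value, so the $2^i$ deletions that a scan must endure destroy little weight. The cap can double only $O(\log n)$ times over all the scans together, so few edges survive and redoing the scans is cheap.

Several ingredients are borrowed. The fractional certificate is from~\cite{BHI15}. Periodic recomputation was used for matchings in~\cite{GP13}, and keeping deleted edges in the certificate until a partial rebuild is from~\cite{AAGPS19,BHN19}. The binary-counter schedule goes back to Bentley and Saxe~\cite{BS80}; Lattanzi et al.~\cite{LMNTZ20} use similar layers with insertion buffers for randomized submodular maximization. Geometrically growing edge capacities protect a fractional matching against deletions in~\cite{BPS20}. What is new, to our knowledge, is the rule above and the proof it leads to.

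\section{Deterministic Fully Dynamic Vertex Cover}

The model is that of~\cite{BHI15}. The set $V$ of $n\ge2$ nodes is fixed, $E$ starts empty, and the update at time $t=1,2,\ldots$ inserts or deletes one edge.

Section~\ref{sec:layers} defines the structure that we maintain and shows that it gives a small cover. Section~\ref{sec:algo} presents the algorithm, Section~\ref{sec:data} its data structures, and Section~\ref{sec:time} its running time. Together they prove the following.

\begin{theorem}
\label{th:main}
Let $0<\eps\le1$. There is a deterministic algorithm that keeps a vertex cover of a fully dynamic graph within a factor $2+\eps$ of the minimum, and spends $O(\log n/\eps)$ amortized time per update.
\end{theorem}

\subsection{The layered weighting and its properties.}
\label{sec:layers}

Fix the integers
\[
K=3+\lceil 6/\eps\rceil,\qquad L=\lceil 2\log_2 n\rceil,\qquad N=K\cdot 2^{L+1}.
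\]
Every node has capacity $N$. An edge is \emph{live} until it is deleted, and \emph{dead} afterwards. Inserting the same pair of nodes again creates a new edge. Thus $E$ is the set of live edges.

\begin{definition}
\label{def:layers}
A \emph{layered weighting} consists of layers $0,\ldots,L$. Layer $i$ has a \emph{cap} $c_i\ge1$ and gives every edge $e$, live or dead, a weight $w_i(e)\in[0,c_i]$. For every node $v$, the \emph{residual}
\[
r(v)=N-\sum_{i=0}^{L}\sum_{e\ni v}w_i(e)
\]
must be nonnegative. The node is \emph{tight} if $r(v)=0$.
\end{definition}

Let $V^*$ be the set of tight nodes, let $W_i=\sum_e w_i(e)$ be the weight of layer $i$, and put $c_{L+1}=1$. After each update, the following will hold.

\begin{invariant}
\label{inv:cover}
Every live edge has a tight endpoint.
\end{invariant}

\begin{invariant}
\label{inv:dead}
For $0\le i\le L$, fewer than $2^i$ dead edges have positive weight in layer $i$.
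\end{invariant}

\begin{invariant}
\label{inv:cap}
For $1\le i\le L$, we have $W_i\ge K2^i\,(c_i-c_{i+1})$.
\end{invariant}

\begin{theorem}
\label{th:structure}
If a layered weighting satisfies Invariants~\ref{inv:cover}--\ref{inv:cap}, then $V^*$ is a $(2+\eps)$-approximate minimum vertex cover of $G$.
\end{theorem}

\begin{proof}
The set $V^*$ is a cover by Invariant~\ref{inv:cover}. Since the residuals are nonnegative, the values $x(e)=\sum_i w_i(e)/N$ on the live edges form a fractional matching of $G$. So it is enough to prove $|V^*|\le(2+\eps)|x|$, and we may assume $V^*\ne\emptyset$.

Let $W=\sum_{i=0}^L W_i$. The edges at a tight node weigh $N$ in total, so $W\ge N$ and $2W\ge N|V^*|$. By Invariant~\ref{inv:dead}, the dead edges have no weight in layer $0$, and they weigh at most $Z=\sum_{i=1}^L 2^ic_i$ in the other layers. Summing Invariant~\ref{inv:cap} gives
\[
\frac WK\ \ge\ \sum_{i=1}^L2^ic_i-\sum_{i=1}^L2^ic_{i+1}\ \ge\ Z-\Big(\frac Z2+2^L\Big).
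\]
Hence $Z\le 2W/K+2^{L+1}=(2W+N)/K\le 3W/K$. We conclude that
\[
|x|\ \ge\ \frac{W-Z}{N}\ \ge\ \frac{K-3}{2K}\cdot|V^*|\ \ge\ \frac{|V^*|}{2+\eps}.\qedhere
\]
\end{proof}

\subsection{Handling the insertion/deletion of an edge.}
\label{sec:algo}

Each layer $i$ keeps a list $S_i$ of the edges that it leaves to the layers below it. We write $S_{L+1}$ for $E$. Layer $i$ is computed from $S_{i+1}$ by the scan in Figure~\ref{fig:build}. At time $0$ all weights are zero, and we call BUILD($L$), \ldots, BUILD($0$) on the empty graph. Each update is then processed as in Figure~\ref{fig:update}.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.8in}
\begin{tabbing}
01. \ \= $S_i\leftarrow\emptyset$. \ {\sc If} $i\ge1$, {\sc Then} $c_i\leftarrow c_{i+1}$, {\sc Else} $c_i\leftarrow N$.\\
02. \> {\sc For} each live edge $e=(u,v)$ in $S_{i+1}$:\\
03. \> \qquad \= $w_i(e)\leftarrow\min(c_i,r(u),r(v))$. Subtract $w_i(e)$ from $r(u)$ and from $r(v)$.\\
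04. \> \> {\sc If} $r(u)>0$ and $r(v)>0$, {\sc Then}\\
05. \> \> \qquad \= Append $e$ to $S_i$. \qquad // \emph{We call $e$ a survivor.}\\
06. \> \> \> {\sc If} $|S_i|$ is a multiple of $K2^i$, {\sc Then} $c_i\leftarrow 2c_i$.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:build} BUILD($i$).}
\end{figure}

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.8in}
\begin{tabbing}
01. \ \= {\sc If} $e$ is inserted, {\sc Then} add it to $E$ and to each of $S_0,\ldots,S_L$.\\
02. \> {\sc If} $e$ is deleted, {\sc Then} remove it from $E$ and mark it dead.\\
03. \> Let $j$ be the largest index in $\{0,\ldots,L\}$ such that $2^j$ divides $t$.\\
04. \> Erase layers $0,\ldots,j$: reset their weights to zero and restore the residuals.\\
05. \> {\sc For} $i=j$ down to $0$: call BUILD($i$).
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:update} UPDATE($e,t$). It processes the update of edge $e$ at time $t$.}
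\end{figure}

Layer $i$ is built exactly at the times divisible by $2^i$, and it is always erased together with all lower layers. This gives the first three properties below. The fourth holds because the weight given to a survivor is smaller than both residuals in the minimum.
\begin{itemize}
\item (P1) While BUILD($i$) runs, the layers below $i$ carry no weight.
\item (P2) From the end of BUILD($i$) until layer $i$ is next erased, the weights and caps of layers $i,\ldots,L$ do not change.
\item (P3) When an update is completed, fewer than $2^i$ updates have arrived since the last BUILD($i$).
\item (P4) A survivor receives exactly the current cap, and this cap is less than $N$. In particular, BUILD($0$) leaves $S_0$ empty.
\end{itemize}

\begin{lemma}
\label{lm:invariants}
After every update, the algorithm holds a layered weighting that satisfies Invariants~\ref{inv:cover}--\ref{inv:cap}.
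\end{lemma}

\begin{proof}
Step~03 of BUILD keeps the residuals nonnegative. It also ensures $w_i(e)\le c_i$, as the cap only grows during a scan. So we have a layered weighting.

\smallskip\noindent\emph{Invariant~\ref{inv:cover}.}
Call a node \emph{$i$-tight} if the layers with index at least $i$ already put weight $N$ on it. We claim that, from the end of BUILD($i$) until layer $i$ is next erased, every live edge lies in $S_i$ or has an $i$-tight endpoint. We use downward induction on $i$, starting from the fact that every live edge always lies in $S_{L+1}$. Consider an edge that is live when BUILD($i$) runs. If it is not in $S_{i+1}$, then it has an $(i+1)$-tight endpoint, which is also $i$-tight. Otherwise it is scanned. It then joins $S_i$ or has an endpoint with residual zero, which is $i$-tight by (P1). The claim stays true afterwards by (P2), since new edges are added to $S_i$. Now take $i=0$: each update ends with $S_0$ empty, by (P4).

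\smallskip\noindent\emph{Invariant~\ref{inv:dead}.}
BUILD($i$) gives weight only to live edges. By (P3), fewer than $2^i$ of them have died since.

\smallskip\noindent\emph{Invariant~\ref{inv:cap}.}
By (P2), the last BUILD($i$) raised its cap from the present value of $c_{i+1}$ to the present value of $c_i$. A doubling from $c$ to $2c$ raises the cap by $c$. It is preceded by its own batch of $K2^i$ survivors, each of which received weight $c$ by (P4). Summing over the doublings gives $W_i\ge K2^i(c_i-c_{i+1})$.
\end{proof}

\paragraph{Comparison with the frameworks of~\cite{BHI15,BHN19}.}
In~\cite{BHI15}, repairing one node can break the invariant at its neighbors. A potential on nodes and edges is used to show that the repairs end, with separate calculations for upward and downward moves, and each node must keep its neighbors grouped by level. The algorithm of~\cite{BHN19} avoids cascades, but it must decide when and how far to rebuild, run a water-filling procedure efficiently, and account separately for inserted edges whose weight is too small for their level. Here nothing is ever tested for a violation. The layers to rebuild depend only on $t$, and a scan treats an inserted edge like any other.

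\subsection{Data structures.}
\label{sec:data}

We store the following.
\begin{itemize}
\item A record for each edge, holding its endpoints and a live/dead bit. The records of $E$ are kept in a balanced search tree.
\item For each layer $i$, the cap $c_i$, the list $S_i$ of pointers to records together with its length, and the list of pairs $(e,w_i(e))$ produced by the last BUILD($i$).
\item The residuals in an array, and $V^*$ in a doubly linked list with a pointer from each tight node to its entry.
\end{itemize}
Setting these up takes $O(n)$ time before the first update. Steps~01--03 of UPDATE take $O(\log n)$ time, and BUILD($i$) takes $O(1+|S_{i+1}|)$ time. We charge the cost of erasing a weight or discarding a list entry to the step that created it.

\paragraph{Query time.}
Membership in $V^*$ and, with a counter, the size of $V^*$ are available in constant time. Listing $V^*$ takes constant time per node.

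\subsection{Bounding the amortized update time.}
\label{sec:time}

For $1\le i\le L$, let $d_i$ be the number of doublings in the last BUILD($i$). Put $d_{L+1}=0$.

\begin{lemma}
\label{lm:lists}
After every update, $\sum_{i=1}^{L+1}d_i\le\log_2(2N)$, and $|S_i|\le K2^i(d_i+2)$ for $1\le i\le L+1$.
\end{lemma}

\begin{proof}
For $1\le i\le L$ we have $d_i=\log_2c_i-\log_2c_{i+1}$, so the sum equals $\log_2c_1$. By (P4), only caps smaller than $N$ are doubled, so $c_1<2N$.

For $1\le i\le L$, the list $S_i$ holds fewer than $K2^i(d_i+1)$ survivors and, by (P3), fewer than $2^i$ edges inserted later. Finally, $|S_{L+1}|\le n^2\le2^L$.
\end{proof}

\begin{theorem}
\label{th:runtime}
For every $T$, the first $T$ updates take $O(TK\log N)$ time in total.
\end{theorem}

\begin{proof}
By Section~\ref{sec:data}, we only need to bound the calls to BUILD. Write $d_i(t)$ for the value of $d_i$ after update $t$. If BUILD($i$) is called at time $t$, then $S_{i+1}$ does not change during the rest of that update. So by Lemma~\ref{lm:lists} the call costs $O(K2^i(d_{i+1}(t)+1))$.

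Spread this cost evenly over the $2^i$ times $s$ with $t\le s<t+2^i$. Since $2^i\le t\le T$, these times are smaller than $2T$; for the analysis, extend the update sequence arbitrarily to length $2T$. By (P2), we have $d_{i+1}(s)=d_{i+1}(t)$ for each such $s$. Every time $s$ receives at most one share from each layer, so by Lemma~\ref{lm:lists} its total charge is
\[
\sum_{i=0}^{L}O\big(K(d_{i+1}(s)+1)\big)=O\big(K(\log N+L)\big)=O(K\log N).
\]
Summing over $s<2T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\eps\ge1/n$. Indeed, the optimum is an integer smaller than $n$, so a $(2+1/n)$-approximate cover is already $2$-approximate. Then $K=O(1/\eps)$ and $\log N=O(\log n)$, and all weights, caps and residuals are integers of $O(\log n)$ bits. Lemma~\ref{lm:invariants} and Theorem~\ref{th:structure} give the approximation ratio, and Theorem~\ref{th:runtime} gives the update time.
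\end{proof}

\paragraph{Remark.}
The two by-products noted in~\cite{BHI15} also follow. If each edge record stores its total weight, then we maintain the fractional matching $x$ of Theorem~\ref{th:structure} explicitly. It is $(2+\eps)$-approximate, because no fractional matching is larger than $|V^*|$. This holds for every $\eps\in(0,1]$ with update time $O(K\log N)=O(\log(n/\eps)/\eps)$, which is $O(\log n/\eps^2)$. Further, a fractional matching has size at most $3/2$ times the size $\mu$ of a maximum matching~\cite{LP86}. Hence $\mu\le|V^*|\le(3+3\eps/2)\mu$, and we also maintain a $(3+O(\eps))$-approximation of $\mu$.

\end{document}
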